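\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\inv}{1_\circ\oslash}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Truncated tropical Cartan--Nochka theorem]{Truncated Cartan--Nochka Theorem in the Tropical Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Korhonen and Tohge proved a second main theorem with a Casoratian ramification term for tropical holomorphic curves of hyper-order less than one, and left open how its counting functions could be truncated. We prove a tropical Cartan--Nochka theorem, in both ramified and truncated form, for arbitrary curves and for hypersurfaces in subgeneral position. It holds at every radius with a bounded error, and its constants are best possible. The truncation depends on where the corners of the curve lie, and every local truncation that admits a defect relation is dominated by one of this kind. In dimension one we obtain a ramification index and determine all its possible values.
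\end{abstract}

\maketitle

\section{Introduction}

The value distribution theory of continuous piecewise linear functions was initiated by Halburd and Southall \cite{HS}, and Laine and Tohge \cite{LT} supplied it with a second main theorem. Korhonen and Tohge \cite[Theorem 6.3]{KT} extended that theorem to tropical holomorphic curves in $\TP^n$. Their inequality contains a ramification term built from a tropical Casoratian. It requires hyper-order less than one and linearly independent components, it has an exceptional set, and its leading coefficient is lowered by a degeneracy parameter. They pointed out that the meaning of the ramification term was unclear, and that they had no counterpart of the truncated counting functions of Cartan \cite{Cartan} and Nochka \cite{Nochka}.

Cao and Zheng \cite{CZ} allowed hypersurfaces as targets and relaxed the growth condition to $\log T_g(r)=o(r)$. Halonen, Korhonen and Filipuk \cite{HKF} removed the growth condition from a version without the Casoratian. For hyperplanes in general position, Wang and Cao \cite{WC} obtained Cartan's constant $n+1$, with the Casoratian if $\log T_g(r)=o(r)$, and with the sum of the counting functions of the components in its place for arbitrary growth. Huang and Cao \cite{HC} extended the latter inequality to hypersurfaces in general position, to several variables and to degenerate maps, and Cao \cite{Cao} treated a defect relation of Griffiths type. The known results on truncation are negative. Korhonen and Tan \cite{KTan} showed that the Casoratian does not lead to a natural truncation by shifts, and Wang and Cao \cite[Section 5]{WC} gave a counterexample to the direct analogue of the classical truncated theorem.

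The aim of this paper is to give the tropical second main theorem the full shape of the Cartan--Nochka theorem, truncation included. For any curve $g=[g_0:\cdots:g_n]$ and hypersurfaces $V_0,\ldots,V_q$ of degrees $d_j$ in $\ell$-subgeneral position, we prove that
\begin{align}
(q-2\ell+n)T_g(r)&\le\sum_{j=0}^q\frac{N_g(r,V_j)}{d_j}-\frac{\ell}{n}N\bigl(r-nc,\inv C_\circ(g_0,\ldots,g_n)\bigr)+O(1),\label{I1}\\
(q-2\ell+n)T_g(r)&\le\sum_{j=0}^q\frac{N^{[n]}_g(r,V_j)}{d_j}+O(1)\label{I2}
\end{align}
for all $r>0$. Here $c$ is the step of the Casoratian, and $N_g^{[n]}$ is a truncated counting function which lowers the multiplicity at those corners of the curve that lie on the target. These inequalities are cases of Theorem~\ref{main}, which covers every coefficient of the ramification term and every truncation level, always with the best constant (Theorem~\ref{sharp}).

Our truncation does not replace a multiplicity $\mu$ by $\min\{\mu,n\}$. This is unavoidable: Theorem~\ref{rules} determines all local truncations for which a second main theorem holds, and each of them is dominated by one of ours. We also extend the inequality of Korhonen and Tohge in its original setting to curves of arbitrary growth, in a sharp form (Theorem~\ref{arbitrary}), and settle their question on the total multiplicity of the roots of the Casoratian (Proposition~\ref{transport}). The last section treats ramification indices of tropical meromorphic functions.

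\section{Tropical hypersurfaces and linear algebra}

We use the notation of \cite{KT}, so that $a\oplus b=\max\{a,b\}$, $a\odot b=a+b$, $a\oslash b=a-b$, $0_\circ=-\infty$ and $1_\circ=0$. A point of $\TP^n$ is a vector in $(\R\cup\{0_\circ\})^{n+1}$ with at least one finite coordinate, taken up to the addition of one real constant to all coordinates. Throughout, $n\ge1$.

A homogeneous tropical polynomial of degree $d\ge1$ is an expression
$$
P(X)=\max_{I\in E}\{a_I+I\cdot X\},\qquad a_I\in\R,
$$
where $E$ is a non-empty set of vectors $I\in\Z_{\ge0}^{n+1}$ with coordinate sum $d$, and $0\cdot(-\infty)=0$. Its \emph{hypersurface} $V\subset\TP^n$ consists of the points at which the maximum is attained at least twice or equals $0_\circ$. A hypersurface is always given together with its polynomial, and it is a \emph{hyperplane} if $d=1$. The coordinate hyperplanes $\{X_i=0_\circ\}$ are included.

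\begin{definition}
Let $q\ge\ell\ge n$. Hypersurfaces $V_0,\ldots,V_q$, not necessarily distinct, are in \emph{$\ell$-subgeneral position} if no $\ell+1$ of them have a common point. If $\ell=n$, they are in \emph{general position}.
\end{definition}

Let $P_j$ be the polynomial of $V_j$. For a non-empty set $S\subset\{0,\ldots,n\}$, let $Z(S)$ be the set of those $j$ for which every monomial of $P_j$ involves a variable $X_i$ with $i\notin S$. The set $Z(S)$ decreases as $S$ increases, and $Z(\{0,\ldots,n\})=\emptyset$.

\begin{lemma}\label{faces}
If $V_0,\ldots,V_q$ are in $\ell$-subgeneral position, then
$$
\card Z(S)\le \ell+1-\card S.
$$
\end{lemma}

\begin{proof}
Put $s=\card S$. If the assertion fails, there is a set $J$ of $\ell+1$ indices, at most $s-1$ of which lie outside $Z(S)$. Take an algebraically closed field with a non-Archimedean absolute value that assumes all positive values, for instance the field of complex Hahn series. For $j\in J\setminus Z(S)$, form a homogeneous polynomial over this field from those monomials of $P_j$ that involve only variables indexed by $S$, giving them coefficients of absolute value $e^{a_I}$.

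These at most $s-1$ forms in $s$ variables have a common zero $z\ne0$. Put $p_i=\log|z_i|$ for $i\in S$ and $p_i=0_\circ$ otherwise. The ultrametric inequality shows that $p\in V_j$ for $j\in J\setminus Z(S)$, while $P_j(p)=0_\circ$ for $j\in Z(S)$. Thus $p$ lies on $\ell+1$ of the hypersurfaces, a contradiction.
\end{proof}

The rest of this section is needed only for the sharpness results. A square matrix $(a_{ij})$ is \emph{non-singular} if its tropical determinant $\max_\pi\sum_i a_{i\pi(i)}$ is finite and is attained by exactly one permutation. The next fact is well known, cf.\ \cite[Lemma 5.1]{RST}.

\begin{lemma}\label{nonsing}
If $n+1$ hyperplanes in $\TP^n$ have a non-singular coefficient matrix, then they have no common point.
\end{lemma}

\begin{proof}
Let the rows correspond to the hyperplanes, ordered so that the identity is the optimal permutation. Suppose that $p$ is a common point. If $p_i$ is finite, then the maximum in row $i$ is finite and attained twice. Hence there is $\varphi(i)\ne i$ with $a_{i\varphi(i)}+p_{\varphi(i)}\ge a_{ii}+p_i$, and $p_{\varphi(i)}$ is again finite. Adding these inequalities along a cycle of $\varphi$ produces a second optimal permutation.
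\end{proof}

We shall need hyperplanes with prescribed behaviour at prescribed points. Let $p^1,\ldots,p^M\in\R^{n+1}$ satisfy
\begin{equation}\label{monge}
(p^{s+1}_{i+1}-p^s_{i+1})-(p^{s+1}_i-p^s_i)>2\qquad(1\le s<M,\ 0\le i<n).
\end{equation}
Let $A\subset\{0,\ldots,n\}$ be non-empty and let $m\ge1$. For $1\le u\le m$ put $b_{ui}=0$ if $i\in A$, and choose all the remaining $b_{ui}$ in $(-1,0)$, linearly independent over $\Q$. Define the hyperplane $H^{s,u}$ by
\begin{equation}\label{Hsu}
\max_{0\le i\le n}\{b_{ui}-p^s_i+X_i\}.
\end{equation}
At $X=p^s$ this maximum is attained exactly for $i\in A$. We call $H^{s,1},\ldots,H^{s,m}$ the $s$-th \emph{group}.

\begin{lemma}\label{placement}
The matrix formed by $t$ of the coefficient rows in \eqref{Hsu} and by $t$ consecutive columns is non-singular in each of the following cases:
\begin{enumerate}
\item[(i)] $m=1$;
\item[(ii)] at most one of the columns belongs to $A$;
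\item[(iii)] $A=\{0,n\}$ and the rows do not all belong to one group.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard exchange argument for Monge matrices. Suppose that a permutation assigns column $i$ to a row of group $s$, and column $i'>i$ to a row of group $s'>s$. Exchanging the two columns increases the sum of the $p$-terms by more than $2$, by \eqref{monge}, and decreases the sum of the $b$-terms by less than $2$. An optimal permutation therefore gives earlier columns to later groups. Each group thus receives a block of consecutive columns, the same for all optimal permutations, and within each block the sum of the $b$-terms is maximal.

In case (i) every block is a single column. In cases (ii) and (iii) every block contains at most one column from $A$. By linear independence, two optimal assignments in a block use the same entries in all columns outside $A$, and so they coincide.
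\end{proof}

\section{Tropical holomorphic curves and truncation}

A \emph{tropical meromorphic function} is a continuous piecewise linear function $f:\R\to\R$ whose corners have no finite limit point. Put $\omega_f(x)=f'(x+)-f'(x-)$. A point $x$ is a root or a pole of multiplicity $|\omega_f(x)|$ according as $\omega_f(x)>0$ or $\omega_f(x)<0$, and $f$ is \emph{entire} if it has no poles, that is, if it is convex.

The \emph{counting function} of a function $\nu\ge0$ with locally finite support is
$$
\frac12\sum_{|x|<r}\nu(x)(r-|x|)=\frac12\int_0^r\sum_{|x|\le t}\nu(x)\,dt,
$$
and it is taken to be zero for $r\le0$. For an entire function $h$, the counting function of $\omega_h$ is denoted by $N(r,\inv h)$. The tropical Jensen formula \cite{HS,LT} reads
\begin{equation}\label{jensen}
N(r,\inv h)=\tfrac12\bigl(h(r)+h(-r)\bigr)-h(0)\qquad(r>0).
\end{equation}

A \emph{tropical holomorphic curve} $g=[g_0:\cdots:g_n]$ is given by entire functions without a root common to all of them. These are unique up to the addition of one affine function \cite[proof of Proposition 4.3]{KT}. The characteristic function of $g$ is
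$$
T_g(r)=\tfrac12\bigl(F(r)+F(-r)\bigr)-F(0),\qquad F=g_0\oplus\cdots\oplus g_n.
$$
If $F$ is affine, then each $g_i-F$ is convex and bounded above, hence constant. Therefore $T_g(r)\to\infty$ for every non-constant curve. If $g$ has finitely many corners, then
\begin{equation}\label{rational}
T_g(r)=\Bigl(\max_i g_i'(+\infty)-\min_i g_i'(-\infty)\Bigr)\frac r2+O(1).
\end{equation}

For a hypersurface $V$ with polynomial $P$ of degree $d$, the function $P(g)=P(g_0,\ldots,g_n)$ is entire. We put $N_g(r,V)=N(r,\inv P(g))$, which is at most $dT_g(r)+O(1)$ by \eqref{jensen}. Suppose that $d=1$, that $A$ is the set of indices at which the maximum in $P(g(x))$ is attained, and that $\alpha_i=g_i'(x-)$ and $\beta_i=g_i'(x+)$. Then
\begin{equation}\label{localmult}
\omega_{P(g)}(x)=\max_{i\in A}\beta_i-\min_{i\in A}\alpha_i .
\end{equation}

In the classical theory, truncated multiplicities arise by sharing the order of the Wronskian at a point among the targets through its image. For us the role of the Wronskian is played by
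$$
W=g_0\odot\cdots\odot g_n,\qquad \omega_W=\omega_{g_0}+\cdots+\omega_{g_n},
$$
whose counting function already occurs in \cite{KTan,WC,HC}. The roots of $W$ are the corners of the curve. We regard a corner $x$ as ramification over the point $g(x)$. This is suggested by the Riemann--Hurwitz condition for tropical covers, which locates ramification at vertices; see, e.g., \cite{BBM}.

\begin{definition}\label{truncdef}
Let $k>0$ be real. The \emph{counting function truncated at level $k$}, denoted by $N^{[k]}_g(r,V)$, is the counting function of
$$
\mu^{[k]}_V(x)=
\begin{cases}
\bigl(\omega_{P(g)}(x)-\frac dk\,\omega_W(x)\bigr)^+, & g(x)\in V,\\[2pt]
\omega_{P(g)}(x), & g(x)\notin V.
\end{cases}
$$
For a non-constant curve we put
$$
\Theta^{[k]}_g(V)=1-\limsup_{r\to\infty}\frac{N_g^{[k]}(r,V)}{dT_g(r)}.
$$
\end{definition}

As in the classical case, $N^{[k]}_g(r,V)$ increases to $N_g(r,V)$ as $k\to\infty$.

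\section{Tropical Casoratian}

Fix $c>0$; a negative step is reduced to this case by the reflection $x\mapsto-x$. The \emph{tropical Casoratian} of entire functions $h_0,\ldots,h_n$ is
$$
C_\circ(h_0,\ldots,h_n)(x)=\max_\pi\sum_{i=0}^n h_i\bigl(x+\pi(i)c\bigr),
$$
where $\pi$ runs over the permutations of $\{0,\ldots,n\}$. Its counting function was compared with $\sum_iN(r,\inv h_i)$ in \cite{KTan,WC} under growth conditions. The following comparison needs no such condition and has no error term. Its last assertion was observed in examples with $n=1$, and left unproved, in \cite[after Example 6.4]{KT}.

\begin{proposition}\label{transport}
Let $h_0,\ldots,h_n$ be entire, $C=C_\circ(h_0,\ldots,h_n)$ and $\Pi=h_0\odot\cdots\odot h_n$. Then, for all $r>0$,
\begin{equation}\label{sandwich}
N(r-nc,\inv C)\le N(r,\inv\Pi)\le N(r+nc,\inv C).
\end{equation}
The total multiplicity of the roots of $C$ equals the sum of the total multiplicities of the roots of $h_0,\ldots,h_n$.
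\end{proposition}

\begin{proof}
A one-sided derivative of $C$ at a point equals the corresponding derivative of one of the sums $\sum_ih_i(x+\pi(i)c)$. Since the derivatives of the $h_i$ are non-decreasing,
$$
\Pi'(x\pm)\le C'(x\pm)\le\Pi'\bigl((x+nc)\pm\bigr).
$$
Let $\nu_h(t)=h'(t+)-h'((-t)-)$ be the total multiplicity of the roots of $h$ in $[-t,t]$. Then
\begin{align*}
\nu_C(t)&\le\Pi'((t+nc)+)-\Pi'((-t)-)\le \nu_\Pi(t+nc),\\
\nu_\Pi(t)&\le C'(t+)-C'((-t-nc)-)\le \nu_C(t+nc).
\end{align*}
Integration gives \eqref{sandwich}, and letting $t\to\infty$ gives the last assertion.
\end{proof}

In particular $N(r,\inv C_\circ(g_0,\ldots,g_n))\to N(r,\inv W)$ as $c\to0$, which justifies treating $W$ as a Wronskian. To compare the two counting functions at the same radius for a fixed $c$, we use the \emph{lower exponential type} of a non-constant curve,
$$
\sigma(g)=\liminf_{r\to\infty}\frac{\log T_g(r)}{r}.
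$$

\begin{lemma}\label{type}
In Proposition~\ref{transport}, let $h_0,\ldots,h_n$ be tropical linear combinations of the components of a non-constant curve $g$, and let $\sigma(g)<\tau<\infty$. Then
$$
N(r,\inv C)\le e^{nc\tau}N(r,\inv\Pi)
$$
outside a set $\mathcal E_\tau$ of lower density at most $\sigma(g)/\tau$. If $\sigma(g)=0$, then
$$
N(r,\inv C)\le N(r,\inv\Pi)+o(T_g(r))
$$
as $r\to\infty$ in a set of upper density one.
\end{lemma}

\begin{proof}
Put $\Phi(r)=N(r,\inv\Pi)$. Then $\Phi(r)\le(n+1)T_g(r)+O(1)$, and $N(r,\inv C)\le\Phi(r+nc)$ by \eqref{sandwich}. If $\Phi\equiv0$ there is nothing to prove. Otherwise $\varphi=\log\Phi$ is finite and non-decreasing on some interval $[r_0,\infty)$, and $\varphi(r+nc)-\varphi(r)>nc\tau$ for $r\in\mathcal E_\tau\cap[r_0,\infty)$. Hence
$$
nc\tau\,\bigl|\mathcal E_\tau\cap[r_0,R]\bigr|\le\int_{r_0}^R\bigl(\varphi(r+nc)-\varphi(r)\bigr)\,dr\le nc\bigl(\varphi(R+nc)-\varphi(r_0)\bigr).
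$$
The first assertion follows on taking $R=R_m\to\infty$ with $\log T_g(R_m+nc)/R_m\to\sigma(g)$.

The sequence $(R_m)$ does not depend on $\tau$. If $\sigma(g)=0$, we may therefore pass to a subsequence for which $R_{m-1}\le R_m/m$ and $|\mathcal E_{1/m}\cap[0,R_m]|\le R_m/m$. The union of the sets $(R_{m-1},R_m]\setminus\mathcal E_{1/m}$ then has the required properties.
\end{proof}

\section{Tropical version of the Cartan--Nochka theorem}

We first recall the classical model. For a linearly non-degenerate curve $f:\mathbb C\to\mathbb P^n(\mathbb C)$ and hyperplanes $H_0,\ldots,H_q$ in $\ell$-subgeneral position, Nochka \cite{Nochka} proved that
$$
(q-2\ell+n)T_f(r)\le\sum_{j=0}^qN_f(r,H_j)-\frac{\ell+1}{n+1}N_W(r,0)+O\bigl(\log^+(rT_f(r))\bigr)
$$
outside a set of finite measure, where $N_W(r,0)$ counts the zeros of the Wronskian. The Wronskian term can be exchanged for truncation at level $n$. An observation of Toda on Nochka's weights (see \cite{Noguchi}) allows the coefficient $(\ell+1)/(n+1)$ to be raised to $\ell/n$.

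Our main result is stated in terms of the function
$$
K(b)=\max\{\,2\ell-n+1,\ \ \ell-n+1+nb,\ \ (n+1)b\,\},\qquad b\ge0.
$$

\begin{theorem}\label{main}
Let $g=[g_0:\cdots:g_n]$ be any tropical holomorphic curve, and let $V_0,\ldots,V_q$ be tropical hypersurfaces of degrees $d_0,\ldots,d_q$ in $\ell$-subgeneral position. Let $b\ge0$ and $k>0$. Then, for all $r>0$,
\begin{equation}\label{ramified}
\begin{split}
\bigl(q+1-K(b)\bigr)T_g(r)&\le\sum_{j=0}^q\frac{N_g(r,V_j)}{d_j}-bN(r,\inv W)+O(1)\\
&\le\sum_{j=0}^q\frac{N_g(r,V_j)}{d_j}-bN\bigl(r-nc,\inv C_\circ(g_0,\ldots,g_n)\bigr)+O(1)
\end{split}
\end{equation}
and
\begin{equation}\label{truncated}
\bigl(q+1-K(\ell/k)\bigr)T_g(r)\le\sum_{j=0}^q\frac{N_g^{[k]}(r,V_j)}{d_j}+O(1).
\end{equation}
The bounded terms depend on the curve only through $g(0)$.
\end{theorem}

The case $\ell=n$, $b=1$ of the first inequality in \eqref{ramified} is due to Wang and Cao \cite[Theorem 1.9]{WC} and Huang and Cao \cite[Theorem 1.5]{HC}, who use a tropical Cramer rule and resultants, respectively. The proof below uses neither these tools nor Nochka's weights. It treats the points $r$ and $-r$ simultaneously; opposite points are also paired, in a different way, in \cite{Cao}.

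\begin{proof}
Fix $r>0$. Put $h_i=g_i-g_i(0)$ and $G=\max_ih_i$, and let
$$
\Lambda=\frac{G(r)+G(-r)}2,\qquad u_i=\frac{G(r)-h_i(r)}2,\qquad v_i=\frac{G(-r)-h_i(-r)}2.
$$
Then $\Lambda=T_g(r)+O(1)$ and $\min_iu_i=\min_iv_i=0$. By \eqref{jensen},
\begin{equation}\label{uv}
\Lambda-u_i-v_i=N(r,\inv g_i)\ge0.
\end{equation}
Let $E_j$ be the set of exponents of $P_j$. Since $P_j(g)=\max_{I\in E_j}I\cdot h+O(1)$, formula \eqref{jensen} also gives
\begin{equation}\label{Dj}
\frac{N_g(r,V_j)}{d_j}=\Lambda-D_j+O(1),\qquad D_j=\frac1{d_j}\Bigl(\min_{I\in E_j}I\cdot u+\min_{I\in E_j}I\cdot v\Bigr).
\end{equation}
Put
$$
u^j=\min_{I\in E_j}\ \max_{i:\,I_i>0}u_i,\qquad v^j=\min_{I\in E_j}\ \max_{i:\,I_i>0}v_i.
$$
Clearly $D_j\le u^j+v^j$. Using the same $I$ in both minima in \eqref{Dj}, we see from \eqref{uv} that $D_j\le\Lambda$ as well.

For $0<t<\Lambda$ define
$$
S_t=\{i:u_i\le t\},\qquad S_t'=\{i:v_i\le\Lambda-t\}.
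$$
Both sets are non-empty, and by \eqref{uv} their union is $\{0,\ldots,n\}$. We have $j\in Z(S_t)$ exactly when $t<u^j$, and $j\in Z(S'_t)$ exactly when $t>\Lambda-v^j$. Thus $j\in Z(S_t)\cup Z(S'_t)$ for a set of $t\in(0,\Lambda)$ of measure $\min\{\Lambda,u^j+v^j\}\ge D_j$. Similarly, $i\in S_t\cap S'_t$ exactly when $u_i\le t\le\Lambda-v_i$, and this interval has length $N(r,\inv g_i)$. Therefore
\begin{equation}\label{integral}
\sum_{j=0}^qD_j+bN(r,\inv W)\le\int_0^\Lambda\Bigl(\card\bigl(Z(S_t)\cup Z(S'_t)\bigr)+b\card(S_t\cap S_t')\Bigr)\,dt .
\end{equation}

We claim that the integrand is at most $K(b)$. Let $s=\card(S_t\cap S'_t)$.
\begin{itemize}
\item If $s=0$, then $\card S_t+\card S'_t=n+1$, and Lemma~\ref{faces} bounds the integrand by $2(\ell+1)-(n+1)=2\ell-n+1$.
\item If $1\le s\le n$, then $Z(S_t)\cup Z(S'_t)\subset Z(S_t\cap S'_t)$, and Lemma~\ref{faces} bounds the integrand by $\ell+1+(b-1)s$. This is at most $\ell+1\le2\ell-n+1$ when $b\le1$, and at most $\ell-n+1+nb$ when $b\ge1$.
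\item If $s=n+1$, then $Z(S_t)=Z(S'_t)=\emptyset$, and the integrand equals $(n+1)b$.
\end{itemize}
The right side of \eqref{integral} is thus at most $K(b)\Lambda$. Together with \eqref{Dj}, this proves the first inequality in \eqref{ramified}. The second one follows from Proposition~\ref{transport}.

Finally, each point $g(x)$ lies on at most $\ell$ of the hypersurfaces. Hence
$$
\sum_{j=0}^q\frac{\omega_{P_j(g)}(x)-\mu^{[k]}_{V_j}(x)}{d_j}\le\frac\ell k\,\omega_W(x),
$$
and so
\begin{equation}\label{compare}
\sum_{j=0}^q\frac{N_g(r,V_j)}{d_j}-\frac\ell kN(r,\inv W)\le\sum_{j=0}^q\frac{N^{[k]}_g(r,V_j)}{d_j}.
\end{equation}
Now \eqref{truncated} follows from \eqref{ramified} with $b=\ell/k$.
\end{proof}

Since $2\ell-n+1-(n+1)\ell/n=(n-1)(\ell-n)/n\ge0$, we have $K(b)=2\ell-n+1$ if and only if $b\le\ell/n$. This proves \eqref{I1} and \eqref{I2}. Moreover $K(\ell)=\ell(n+1)$, and we obtain the following defect relations.

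\begin{corollary}\label{defect}
For a non-constant curve $g$ and hypersurfaces $V_j$ in $\ell$-subgeneral position, $\sum_j\Theta_g^{[k]}(V_j)\le K(\ell/k)$. In particular,
$$
\sum_j\Theta_g^{[n]}(V_j)\le2\ell-n+1,\qquad\sum_j\Theta_g^{[1]}(V_j)\le\ell(n+1).
$$
\end{corollary}

\begin{remark}
The proof of the first inequality in \eqref{ramified} uses only convexity and the values of $g$ at the origin and at two opposite points. For a tropical holomorphic map $\R^m\to\TP^n$ it applies to every pair $\pm x$, with the same bounded term. Averaging over the sphere $|x|=r$ and using the Jensen formula of Cao and Peng \cite{CP}, which is \eqref{jensen} with a spherical mean, gives that inequality in several variables.
\end{remark}

We now return to the setting of \cite[Theorem 6.3]{KT}, where the targets are in arbitrary position and the Casoratian is formed from $n+1$ of them.

\begin{theorem}\label{arbitrary}
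Let $g$ be a non-constant tropical holomorphic curve, let $q>n$, and let $f_j=\bigoplus_{i=0}^na_{ij}\odot g_i\not\equiv0_\circ$ for $0\le j\le q$. Let $\lambda$ be the number of indices $j>n$ for which some $a_{ij}$ equals $0_\circ$. Put $C=C_\circ(f_0,\ldots,f_n)$ and $\Sigma(r)=\sum_{j=0}^qN(r,\inv f_j)$.
\begin{enumerate}
\item[(i)] For all $r>0$,
$$
(q-n-\lambda)T_g(r)\le\Sigma(r)-N(r-nc,\inv C)+O(1).
$$
\item[(ii)] If $\sigma(g)<\tau<\infty$, then, outside a set of lower density at most $\sigma(g)/\tau$,
$$
(q-n-\lambda)T_g(r)\le\Sigma(r)-e^{-nc\tau}N(r,\inv C)+O(1).
$$
\item[(iii)] If $\sigma(g)=0$, then, as $r\to\infty$ in a set of upper density one,
$$
(q-n-\lambda)T_g(r)\le\Sigma(r)-N(r,\inv C)+o(T_g(r)).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
As in \cite{KT,HKF}, if all coefficients of $f_j$ are finite, then $f_j=F+O(1)$ and so $N(r,\inv f_j)=T_g(r)+O(1)$. With $\Pi=f_0\odot\cdots\odot f_n$ this gives
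\begin{equation}\label{complete}
(q-n-\lambda)T_g(r)\le\Sigma(r)-N(r,\inv\Pi)+O(1).
\end{equation}
Now apply Proposition~\ref{transport} and Lemma~\ref{type}.
\end{proof}

Lemma~\ref{type} applies in the same way to the Casoratian in \eqref{ramified}. The number $\lambda$ above does not exceed the degree of degeneracy used in \cite{KT}. If $g$ has hyper-order $\varsigma<1$, then \cite[Lemma 3.5]{KT} gives
$$
N(r+nc,\inv\Pi)=N(r,\inv\Pi)+o\bigl(T_g(r)/r^{1-\varsigma-\varepsilon}\bigr)
$$
outside a set of finite logarithmic measure. Thus \eqref{sandwich} and \eqref{complete} recover \cite[Theorem 6.3]{KT} with its error term and exceptional set.

Wang and Cao \cite[Example 1.8]{WC} showed that some growth condition is needed in an inequality such as (iii). The next example shows that the constants in Theorem~\ref{arbitrary} are exact.

\begin{example}
Let $\sigma>0$. Let $g_0$ vanish for $x\le0$ and, for $x\geq0$, be the piecewise linear interpolant of $e^{\sigma x}-1$ at the nodes $\sqrt m$, $m=0,1,\ldots$. Let $g_i(x)=-ix$ for $1\le i\le n$. Take $f_j=g_j$ for $j\le n$ and $f_j=\max_i\{g_i-i^2\}$ for $j>n$. Then $\lambda=0$, $T_g(r)\sim e^{\sigma r}/2$ and $C(x)=g_0(x+nc)+O(|x|+1)$. For all constants $\kappa$ and $a$, it follows that
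$$
\Sigma(r)-\kappa N(r-a,\inv C)=\bigl(q-n+1-\kappa e^{\sigma(nc-a)}+o(1)\bigr)T_g(r).
$$
Hence the shift $nc$ in (i) cannot be decreased, the factor in (ii) cannot exceed $e^{-nc\sigma(g)}$, and for every positive type the inequality in (iii) can fail at all large radii.
\end{example}

\section{Sharpness of the constants and of the truncation}

\begin{theorem}\label{sharp}
Let $\ell\ge n$, $k>0$, $b=\ell/k$ and $K'<K(b)$. There are a curve $g$ and hyperplanes $H_0,\ldots,H_q$ in $\ell$-subgeneral position such that $\sum_j\Theta_g^{[k]}(H_j)>K'$. Consequently $K(b)$ cannot be replaced by $K'$ in \eqref{ramified} or \eqref{truncated}, even with an error term $o(T_g(r))$.
\end{theorem}

In particular, $\ell/n$ is the largest coefficient of the ramification term, and $n$ is the lowest truncation level, for which Nochka's constant is valid. No two components of the curves in the proof have the same slope on an interval. They are therefore linearly independent in the Gondran--Minoux sense required in \cite{KT}.

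\begin{proof}
Our curves have finitely many corners, so the two ramification terms in \eqref{ramified} differ by $O(1)$ by Proposition~\ref{transport}. The second assertion thus follows from the first and \eqref{compare}. We approach each of the three terms of $K(b)$ in turn.

\emph{The term $2\ell-n+1$.} Let $g_0=0$ and $g_i(x)=(L+i)x$ for $i\ge1$, where $L>0$. Take $\ell-n+1$ copies of $\{X_0=0_\circ\}$. Take also $\ell$ hyperplanes in which $X_0$ does not occur and whose remaining $\ell n$ coefficients are real and linearly independent over $\Q$. Any $\ell+1$ of these hyperplanes include one of the first kind and $n$ of the second kind, and those have a non-singular matrix. By Lemma~\ref{nonsing} the family is in $\ell$-subgeneral position.

The counting functions of the two kinds are $0$ and $(n-1)r/2+O(1)$, while $T_g(r)=(L+n)r/2$. Hence $\sum_j\Theta_g^{[k]}(H_j)\to2\ell-n+1$ as $L\to\infty$.

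\emph{The term $(n+1)b$.} Let $J=\{0,\ldots,n\}$, $L=4+1/k$ and $M\ge2$. Let $i_1,i_2,\ldots,i_{M\card J}$ run $M$ times through $J$ in increasing order, and put
$$
g_i(x)=Lix+\sum_{s:\,i_s=i}(x-s)^+,\qquad 0\le i\le n.
$$
Then $g_{i+1}'-g_i'\ge L-1>2$ away from the corners, so the points $p^s=(g_0(s),\ldots,g_n(s))$, $1\le s\le M\card J$, satisfy \eqref{monge}. Take the hyperplanes \eqref{Hsu} with $A=\{0,n\}$ and $m=\ell$. Any $\ell+1$ of them include $n+1$ that do not all belong to one group. By Lemmas~\ref{placement}(iii) and~\ref{nonsing}, they are in $\ell$-subgeneral position.

We have $g(s)\in H^{s,u}$ and $\omega_W(s)=1$. By \eqref{localmult}, the multiplicity belonging to $H^{s,u}$ at $x=s$ is at least $L-1>1/k$, so truncation lowers it by $1/k$. Since $T_g(r)=(M+nL)r/2+O(1)$ by \eqref{rational}, we obtain
\begin{equation}\label{limit}
\sum_{s,u}\Theta^{[k]}_g(H^{s,u})\ge\frac{\ell M\card J}{k(M+nL)}\longrightarrow b\card J\qquad(M\to\infty).
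\end{equation}

\emph{The term $\ell-n+1+nb$.} Repeat the last construction with $J=\{1,\ldots,n\}$, and add $\ell-n+1$ copies of $\{X_0=0_\circ\}$. Now $g_0=0$, so each copy contributes $1$ in addition to \eqref{limit}. If $\ell+1$ members of the family include a copy, then they also include $n$ of the $H^{s,u}$. The matrix of these $n+1$ hyperplanes is non-singular, by Lemma~\ref{placement}(ii) applied to the columns $1,\ldots,n$. The family is therefore in $\ell$-subgeneral position.
\end{proof}

Call a hyperplane $H$ \emph{totally ramified} if $N_g^{[1]}(r,H)\equiv0$. By Corollary~\ref{defect}, a non-constant curve has at most $n(n+1)$ totally ramified hyperplanes in general position. A periodic curve made of tropical theta functions attains this bound.

\begin{example}
Let $\xi_0,\ldots,\xi_n\in(0,1)$ be algebraically independent over $\Q$. With $\{t\}$ denoting the fractional part, put $B(t)=\{t\}(1-\{t\})/2$ and
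$$
g_i(x)=x^2/2+B(x-\xi_i).
$$
This function is piecewise linear with slope $\lfloor x-\xi_i\rfloor+\xi_i+1/2$. It is therefore entire, with roots of multiplicity one at $\xi_i+\Z$, and $T_g(r)=r^2/2+O(1)$. For $i\ne j$, the periodic function $g_j-g_i$ attains its maximum
$$
\delta_{ij}=\delta_{ji}=\tfrac12\bigl(|\xi_i-\xi_j|-(\xi_i-\xi_j)^2\bigr)
$$
at its poles $\xi_i+\Z$. The numbers $\delta_{ij}$, $i<j$, are linearly independent over $\Q$, because $\xi_i\xi_j$ occurs only in $\delta_{ij}$.

For each ordered pair $i\ne j$, define $H_{ij}$ by
$$
P_{ij}(X)=(\delta_{ij}\odot X_i)\oplus X_j\oplus\bigoplus_{t\ne i,j}e_{ijt}\odot X_t,
$$
where the $e_{ijt}<-1$ are chosen so that, together with the $\delta_{ij}$, $i<j$, they are linearly independent over $\Q$. Then $P_{ij}(g)=\delta_{ij}+g_i$. At each root $x$ of this function, $g(x)\in H_{ij}$ and $\omega_W(x)=1$. Hence every $H_{ij}$ is totally ramified, and $\Theta^{[k]}_g(H_{ij})=1/k$ for $k\ge1$.

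To verify general position, suppose that the matrix of $n+1$ of these hyperplanes has two optimal permutations. They use the same entries $e_{ijt}$, so each row $H_{ij}$ in which they differ contributes $\pm\delta_{ij}$ to the difference of their sums. Only the row $H_{ji}$ could cancel this. But if the permutations differ in both rows, then these rows contribute $2\delta_{ij}$ to one sum and $0$ to the other. The two sums are therefore different, a contradiction.

Thus, for $\ell=n$ and all $1\le k\le n$, this curve attains the bound $K(n/k)=n(n+1)/k$ of Corollary~\ref{defect}.
\end{example}

We next ask which other truncations are possible. The local data of a curve and a hyperplane at a point $x$ form the triple $(A,\alpha,\beta)$ of \eqref{localmult}. Here $A\neq\emptyset$, and $\min_i(\beta_i-\alpha_i)=0$ because the components have no common root.

\begin{definition}
A \emph{local rule} is a function $\rho$ of such triples which satisfies
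$$
0\le\rho(A,\alpha,\beta)\le\max_{i\in A}\beta_i-\min_{i\in A}\alpha_i
$$
and is unchanged when one constant is added to all $\alpha_i$ and $\beta_i$. For a hyperplane $H$ with polynomial $P$, let $N^\rho_g(r,H)$ be the counting function of $\omega_{P(g)}(x)-\rho(A,\alpha,\beta)$.
\end{definition}

The invariance condition makes $N^\rho_g$ independent of the representation of $g$. No regularity or symmetry is assumed. The function $N^{[k]}_g$ belongs to the rule $\rho_k$ that vanishes when $\card A=1$ and otherwise equals
$$
\min\Bigl\{\max_{i\in A}\beta_i-\min_{i\in A}\alpha_i,\ \frac1k\sum_{i=0}^n(\beta_i-\alpha_i)\Bigr\}.
$$

\begin{theorem}\label{rules}
For a local rule $\rho$ the following are equivalent.
\begin{enumerate}
\item[(i)] There is a constant $K_0>0$ such that, for every non-constant curve $g$ and all hyperplanes $H_0,\ldots,H_q$ in general position,
$$
(q+1-K_0)T_g(r)\le\sum_{j=0}^qN_g^\rho(r,H_j)+o(T_g(r))
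$$
along some sequence $r\to\infty$.
\item[(ii)] There is $k>0$ such that $\rho\le\rho_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{main} shows that (ii) implies (i). Assume (i), fix a triple $(A,\alpha,\beta)$, and put $w=\max_i(\beta_i-\alpha_i)$. Let $m=1$ if $\card A\ge2$, and let $m\ge1$ be an arbitrary integer if $\card A=1$. Given $\varepsilon>0$, choose $\gamma\in\R^{n+1}$ with distinct coordinates and $|\gamma_i-\alpha_i|<\varepsilon$ for all $i$.

Let $M>n$ and $L>2$. Let $y:\R\to\R^{n+1}$ be a continuous path with velocity $\alpha$ on $(sL-1,sL)$ and $\beta$ on $(sL,sL+1)$ for $s=1,\ldots,M$, and with velocity $\gamma$ elsewhere. Choose a piecewise linear function $\varphi$ with $\omega_\varphi=-\min_i\omega_{y_i}$. The functions $g_i=y_i+\varphi$ are entire, have no common root, and define a non-constant curve.

We have $\omega_\varphi(sL)=0$, and across $[sL-1,sL+1]$, endpoints included, all slopes of $g$ increase by the same number
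$$
D=\max_i(\gamma_i-\alpha_i)+\max_i(\beta_i-\gamma_i)\le w+2\varepsilon.
$$
By \eqref{rational}, $T_g(r)=(MD+\Gamma)r/2+O(1)$, where $\Gamma=\max_i\gamma_i-\min_i\gamma_i$.

The points $p^s=y(sL)$ satisfy $p^{s+1}-p^s=(L-2)\gamma+\alpha+\beta$. If the coordinates are listed in the order of increasing $\gamma_i$, then \eqref{monge} holds for large $L$. By Lemma~\ref{placement}(i),(ii) and Lemma~\ref{nonsing}, the $Mm$ hyperplanes \eqref{Hsu} are in general position. The local data of $g$ and $H^{s,u}$ at $x=sL$ are $(A,\alpha,\beta)$, up to a constant added to all slopes. Hence
$$
N^\rho_g(r,H^{s,u})\le T_g(r)-\rho(A,\alpha,\beta)\frac r2+O(1).
$$
Now (i) yields $Mm\,\rho(A,\alpha,\beta)\le K_0(MD+\Gamma)$. Letting $M\to\infty$ and then $\varepsilon\to0$, we find
$$
m\,\rho(A,\alpha,\beta)\le K_0w\le K_0\sum_{i=0}^n(\beta_i-\alpha_i).
$$
If $\card A=1$, then $m$ is arbitrary and so $\rho(A,\alpha,\beta)=0$. Thus $\rho\le\rho_{1/K_0}$.
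\end{proof}

Every multiplicity occurs for some triple with $\card A=1$. Consequently no non-trivial truncation that depends on the multiplicity alone, such as $\mu\mapsto\min\{\mu,k\}$, satisfies a second main theorem with any constant $K_0$.

\section{Ramification in the one-dimensional case}

A tropical meromorphic function can be written as $f=g_1\oslash g_0$ with entire functions having no common root, and the curve $g=[g_0:g_1]$ satisfies $T_g(r)=T(r,f)+O(1)$ \cite[Sections 3 and 4]{KT}. Here $T(r,f)=m(r,f)+N(r,f)$, where $m(r,f)=(f^+(r)+f^+(-r))/2$ and $N(r,f)$ counts the poles. Note that $\omega_W=|\omega_f|$.

A value $a\in\R$ corresponds to the hyperplane of $(a\odot X_0)\oplus X_1$, and the values $-\infty$ and $+\infty$ correspond to $X_1$ and $X_0$. We write $N_f(r,a)$ for the counting function of this hyperplane and $\overline N_f(r,a)$ for its truncation at level one. If $a$ is smaller than the value of $f$ at every pole, as is assumed in \cite{LT}, then $N_f(r,a)=N(r,\inv(f\oplus a))$.

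Suppose that $f(x)=a$. By \eqref{localmult} the multiplicity at $x$ is at least $|\omega_f(x)|$, so truncation lowers it by exactly this amount. What remains is
$$
\min\{|f'(x-)|,|f'(x+)|\}\quad\text{if } f'(x-)f'(x+)>0,
$$
and zero otherwise. In particular, a point where the graph touches the level $a$ and turns back is not counted. The case $\ell=n=k=1$ of \eqref{truncated} is now an analogue of Nevanlinna's truncated second main theorem.

\begin{corollary}\label{nev}
If $f$ is a tropical meromorphic function and $a_1,\ldots,a_q\in\R\cup\{\pm\infty\}$ are distinct, then, for all $r>0$,
$$
(q-2)T(r,f)\le\sum_{j=1}^q\overline N_f(r,a_j)+O(1).
$$
\end{corollary}

For non-constant $f$ and $a\in\R$, define the \emph{ramification index}
$$
\theta(a,f)=\liminf_{r\to\infty}\frac{N_f(r,a)-\overline N_f(r,a)}{T(r,f)}.
$$
The numerator is the counting function of $|\omega_f|$ restricted to $f^{-1}(a)$. Since $N_f(r,a)=T(r,f)+O(1)$, we have $0\le\theta(a,f)\le1$, and Corollary~\ref{nev} gives $\sum_a\theta(a,f)\le2$. There are no other restrictions.

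\begin{theorem}
For every function $\theta:\R\to[0,1]$ with $\sum_a\theta(a)\le2$ there is a non-constant tropical meromorphic function $f$ such that $\theta(a,f)=\theta(a)$ for all $a\in\R$.
\end{theorem}

\begin{proof}
For the countably many $a$ with $\theta(a)>0$, choose disjoint half-open intervals $I_a\subset[0,2)$ of length $\theta(a)$. Let $y_s=\{s\sqrt2\}$ for $s\geq1$, and define $a_s$ and $a'_s$ by $y_s\in I_{a_s}$ and $y_s+1\in I_{a'_s}$. Whenever there is no such interval, use instead a zero of $\theta$ that has not been used before. Then $a_s\ne a'_s$, because the intervals have length at most one. Since $(y_s)$ is equidistributed in $[0,1)$, for every $a\in\R$ we have
$$
\card\bigl\{s\le M:a\in\{a_s,a'_s\}\bigr\}=(\theta(a)+o(1))M.
$$

Let $f=a_1$ on $(-\infty,0]$. For $s=1,2,\ldots$ in succession, continue the graph as follows. Move from $a_s$ to $a'_s$ with slope $\pm1$, and stay constant for one unit. Then move to $a_{s+1}$ with slope $\pm2^{-s}$, unless $a_{s+1}=a_s'$, and again stay constant for one unit.

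Each segment of slope $\pm1$ has a root at one end and a pole at the other, both of multiplicity one. All other corners have total multiplicity at most $2$. Let $M(t)$ be the number of segments of slope $\pm1$ completed in $[0,t]$, so that $M(t)\to\infty$. The poles in $[-t,t]$ have total multiplicity $M(t)+O(1)$, and the sum of $|\omega_f|$ over $f^{-1}(a)\cap[-t,t]$ is $(\theta(a)+o(1))M(t)$. Integration gives
$$
N_f(r,a)-\overline N_f(r,a)=(\theta(a)+o(1))N(r,f).
$$
Finally $|f'|\le1$, so $m(r,f)=O(r)=o(N(r,f))$ and $T(r,f)\sim N(r,f)$.
\end{proof}

\end{document}
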